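\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\x}{\mathfrak x}
\newcommand{\X}{\mathfrak X}
\newcommand{\z}{\mathfrak z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{\noindent{\sc Proof.} }
\newcommand{\ep}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
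{\Large\bf Cusp forms, exceptional groups,\\[2mm]
and fundamental Fourier coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider cusp forms whose Fourier coefficients are indexed by a simple
Jordan algebra or by the Freudenthal module of $F_4$, $E_6$, $E_7$ or $E_8$.
We prove that, apart from a necessary exception, such a form has infinitely
many non-zero coefficients whose discriminant is squarefree away from the
level. The number field and the level are arbitrary, and the form need not be
holomorphic.

In particular, a non-zero cusp form of level one on the exceptional tube
domain has non-zero coefficients of prime determinant, and a non-zero
quaternionic cusp form of level one on $E_8$ has non-zero coefficients of odd
fundamental discriminant.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Fourier coefficients of fundamental discriminant}

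The Fourier coefficients of a Siegel modular form are indexed by integral
quadratic forms. The coefficients of fundamental discriminant enter the
integral representations of several $L$-functions (see, e.g., \cite{P1}), so
one needs to know that they do not all vanish.

D.~Zagier \cite{Z} and S.~Yamana \cite{Y} proved the weaker statement that some
\emph{primitive} coefficient is non-zero. A.~Saha \cite{Sa} showed that a cusp
form of degree two and level one has infinitely many non-zero coefficients of
odd squarefree discriminant. S.~B\"ocherer and S.~Das \cite{BD} extended this
to all degrees, under a mild condition on the weight. There are versions for
holomorphic Siegel forms with level \cite{AD2,Ws} and for Hermitian forms of
degree two \cite{AD1}. The recent preprint \cite{Pr} obtains prime
discriminants for Hermitian forms and for Siegel forms of odd degree.

All these results concern holomorphic forms on classical groups. The same
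question arises on the tube domain of type $E_7$ \cite{Ba}, for quaternionic
modular forms \cite{GGS,P2}, and for cusp forms of arbitrary archimedean type.
To our knowledge it has been open in each of these settings. The closest result
is the theorem of F.~McGlade \cite{McG} on primitive coefficients of
quaternionic forms of type $D_4$. For forms of level one we prove the following.

\medskip
\noindent{\bf Theorem~\ref{thm:one}}
{\em
\begin{enumerate}
\item[\rm(i)] A non-zero holomorphic cusp form of level one on the exceptional
tube domain has, for infinitely many primes $p$, a non-zero Fourier coefficient
of determinant $p$.
\item[\rm(ii)] A non-zero quaternionic cusp form of level one on $E_8$ has, for
infinitely many odd fundamental discriminants $D$, a non-zero Fourier
coefficient of discriminant $D$.
\item[\rm(iii)] A non-zero cusp form on $\Sp_{2r}(\Z)\backslash\Sp_{2r}(\R)$,
$r\ge2$, holomorphic or not, has non-zero Fourier coefficients of infinitely
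many odd squarefree discriminants, unless $r$ is even and the discriminants of
all its non-zero coefficients are squares.
\end{enumerate}
}

\subsection{Jordan algebras, Freudenthal modules, and the general theorem}

Let $F$ be a number field and $G$ one of the simply connected groups of
Table~1. It has a parabolic subgroup $P=MN$, where $N$ is abelian (case J) or a
Heisenberg group (case H). The characters of $N(F)\backslash N(\A)$ are indexed
by a vector space $V(F)$, which carries a discriminant $\Delta$ of degree $r$.

\begin{center}
{\bf Table 1.} The groups $G$ and the modules $V$\\[2mm]
\begin{tabular}{|c|c|c|l|c|}
\hline
Case & Type of $G$ & $r$ & $V$ & $m$\\
\hline\hline
J & $C_r$ & $r$ & symmetric $r\times r$ matrices & $r-1$\\
J & $A_{2r-1}$ & $r$ & Hermitian $r\times r$ matrices & $2(r-1)$\\
J & $D_{2r}$ & $r$ & quaternion Hermitian $r\times r$ matrices & $4(r-1)$\\
J & ${\rm Spin}_{n+2}$, $n\ge3$ & $2$ & quadratic space of dimension $n$ & $n-2$\\
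J & $E_7$ & $3$ & exceptional Jordan algebra & $16$\\
\hline
H & $F_4$ & $4$ & Freudenthal module of dimension $14$ & $6$\\
H & $E_6$ & $4$ & Freudenthal module of dimension $20$ & $9$\\
H & $E_7$ & $4$ & Freudenthal module of dimension $32$ & $15$\\
H & $E_8$ & $4$ & Freudenthal module of dimension $56$ & $27$\\
\hline
\end{tabular}
\end{center}

The group need not be split. We fix a finite set $S$ of places outside which it
has good reduction; the precise assumptions are in Subsection~\ref{ss:data}.
The integer $m$ is defined in Subsection~\ref{ss:index}, and only its parity
matters. For a cusp form $\varphi$ let $\Supp\varphi$ be the set of
$w\in V(F)$ whose Fourier coefficient $\varphi_w$ does not vanish identically
on $G(F\otimes\R)$. For a holomorphic form this is the set of indices of its
non-zero classical Fourier coefficients.

\medskip
\noindent{\bf Theorem~\ref{thm:main}}
{\em
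Let $\varphi$ be a cusp form on $G(\A)$, spherical outside $S$. Let
$w_0\in\Supp\varphi$ with $\Delta(w_0)\ne0$, and let $\Omega$ be a
neighborhood of $w_0$ in $\prod_{v\in S,\,v\nmid\infty}V(F_v)$. Let
$\mathcal D$ be the set of non-zero values of $\Delta$ on
$\Supp\varphi\cap\Omega$, and let $\T$ be a finite set of places outside $S$.
\begin{enumerate}
\item[\rm(i)] Some element of $\mathcal D$ is a unit at all places of $\T$.
\item[\rm(ii)] Suppose that $m$ is even, or that $\Delta(w_0)$ has odd order at
some place outside $S$. Then the elements of $\mathcal D$ which are squarefree
outside $S$ and units at $\T$ represent infinitely many square classes.
\item[\rm(iii)] Suppose that $F=\Q$, that $m$ is even, and that $\varphi_w$
vanishes on $G(\A)$ whenever $\Delta(w)=0$. Then there is an $S$-unit $s$ such
that $sp\in\mathcal D$ for infinitely many primes $p$.
\end{enumerate}
}

Thus one non-zero coefficient, subject to the condition in (ii), forces
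infinitely many which behave in the same way at the finite places of $S$ and
are fundamental at all other places. The condition cannot be dropped
(Remark~\ref{rem:theta}).

Unlike \cite{Sa,BD}, we give no lower bound for the number of such
discriminants up to a given size. We also do not treat the Heisenberg parabolic
subgroups of $G_2$ and of the orthogonal groups.

\subsection{Connection with Gaussian elimination}

As in \cite{Sa,BD}, the last step of the proof passes, through a
Fourier--Jacobi coefficient, to a function on $\SL_2$ or its double cover, and
sieves the coefficients of that function. This requires an element of
$\Supp\varphi$ on which Gaussian elimination can be carried out with $r-1$
invertible pivots. For Siegel forms the corresponding step in \cite{BD} is an
induction on the degree, using Taylor expansions of holomorphic functions.

We produce the pivots one at a time. Suppose that $k-1$ of them have been found.
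We keep the $k$-th diagonal entry fixed and vary the next one inside
$\Supp\varphi$. The possible values include the support of a function on the
double cover of $\SL_2$, and a local argument shows that one of them is prime
to the $k$-th entry. At every prime, one of the two entries can then serve as
the next pivot.

For Freudenthal modules we use the normal form of S.~Krutelevich \cite{Kr}, who
reduced every projective element of a split integral module to
$(1,\varepsilon,{\rm diag}(1,1,k),0)$. We need non-split modules as well, so we
prove a version of this reduction over semilocal rings.

\subsection{Organization of the paper}

Section~\ref{s:alg} describes the groups and contains the algebraic reduction
(Lemma~\ref{red1}). Section~\ref{s:sl2} treats $\SL_2$ and its double cover; the
sieve is Proposition~\ref{prop:sqf}. In Section~\ref{s:fj} we construct the
Fourier--Jacobi coefficients, deal with the places above $2$, carry out the
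reduction inside $\Supp\varphi$ (Lemma~\ref{red2}), and prove the two theorems.

\subsection{Notation and conventions}

We write $\A$ for the adeles of $F$ and $\psi$ for the standard character of
$F\backslash\A$. For an $F$-group $H$ we put $H_\infty=H(F\otimes\R)$ and
$[H]=H(F)\backslash H(\A)$; all such quotients below have volume one.

The set $S$ always contains the archimedean places and the places ramified over
$\Q$. So for $v\notin S$ the character $\psi_v$ has conductor $\OO_v$, and $2$
is a uniformizer at $v$ if $v\mid2$. The ring of $S$-integers is $\OO_S$.

An element $n\in F^\times$ is \emph{squarefree outside $S$} if
$\ord_vn\in\{0,1\}$ for all $v\notin S$. It is an \emph{$S$-square} if
$\ord_vn$ is even for all $v\notin S$. The $S$-squares form finitely many
square classes.

\section{Root gradings and associated structures}\label{s:alg}

\subsection{The module $V$ and its discriminant}\label{ss:data}

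Let $G$ be a simply connected semisimple group scheme over $\OO_S$ with
absolutely almost simple fibers, together with a homomorphism $\SL_2^r\to G$,
$r\ge2$. Let $A$ be the diagonal torus of $\SL_2^r$, with its standard
characters $\epsilon_1,\dots,\epsilon_r$. We make three assumptions.
\begin{itemize}
\item The set $\Phi$ of non-zero weights of $A$ in $\g={\rm Lie}\,G$ is one of
the root systems
\begin{align*}
{\rm(J)}\quad C_r&=\{\pm2\epsilon_i,\ \pm\epsilon_i\pm\epsilon_j\ (i<j)\},\\
{\rm(H)}\quad F_4&=C_4\cup\{\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4\},
\qquad r=4.
\end{align*}
\item The root spaces $\g_\alpha$ of the long roots have rank one.
\item $S$ contains the places above $2$, unless $G$ is simply laced or
$G=\Sp_{2r}$.
\end{itemize}
Such gradings exist for the split groups of Table~1, for the groups of tube
domains whose rational rank equals the rank of the domain, and for the
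quaternionic exceptional groups of rational rank four. A grading over $F$
extends to $\OO_S$ when $S$ is large enough.

The \emph{degree} of a root is half the sum of its coordinates. Let $\Phi_i$ be
the set of roots of degree $i$, let $\g=\bigoplus\g_i$ be the corresponding
grading, and let $P=MN$ be the parabolic subgroup with ${\rm Lie}\,M=\g_0$ and
${\rm Lie}\,N=\g_1\oplus\g_2$. Put $\beta_i=2\epsilon_i$, and let
$e_i\in\g_{\beta_i}$ be the standard generator coming from the $i$-th copy of
$\SL_2$. In case~J we have $\Phi_1=\{\epsilon_i+\epsilon_j: i\le j\}$ and
$\g_2=0$. In case~H put
$$
\theta=\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4,\qquad \eta_i=\theta-\beta_i.
$$
Then $\Phi_1$ also contains $\eta_1,\dots,\eta_4$, and $\g_2=\g_\theta$.

Let $V$ be the dual of $\g_1$. The \emph{diagonal entries} of $w\in V$ are
$w_i=w(e_i)$, $1\le i\le r$. We call $w$ \emph{diagonal} if it vanishes on all
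root spaces other than the $\g_{\beta_i}$. For an $\OO_S$-algebra $R$, let
$\El(R)\subset M(R)$ be the group generated by the root groups
$\exp\g_\delta(R)$, $\delta\in\Phi_0$.

The pair $(M,V)$ is a regular prehomogeneous vector space \cite{SK}. Its basic
relative invariant $\Delta$ is the norm of a Jordan algebra in case~J and
Freudenthal's quartic form in case~H. It is invariant under $\El$, and
$M(\bar F)$ is transitive on $\{\Delta\ne0\}$. We normalize it by
\begin{equation}\label{eq:norm}
\Delta(w)=\kappa\,w_1\cdots w_r\qquad\mbox{for diagonal }w,
\end{equation}
where $\kappa=4$ in case~H, $\kappa=4^{\lfloor r/2\rfloor}$ for $\Sp_{2r}$, and
$\kappa=1$ otherwise.

The group $M(\bar F)$ is the product of its normal subgroup $\El(\bar F)$ and
the centralizer of $A$, which preserves every root space. Consequently,
\begin{equation}\label{eq:diag}
\mbox{every $\El(\bar F)$-orbit in $\{\Delta\ne0\}$ contains a diagonal element.}
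\end{equation}

\subsection{Reduction in the module $V$}

In the lemmas of this section we assume that $2\in\OO_S^\times$ unless $G$ is
simply laced, and $R$ denotes an $\OO_S$-algebra. For $\Sp_{2r}$ the places
above $2$ are treated in Lemma~\ref{lem:sp}.

\begin{lemma}\label{lem:pair}
Let $\beta$ be a long root.
\begin{enumerate}
\item[\rm(i)] If $\delta,\delta'\in\Phi$ and $\delta+\delta'=\beta$, the bracket
$\g_\delta\times\g_{\delta'}\to\g_\beta$ is a perfect pairing.
\item[\rm(ii)] If $\langle\delta,\beta^\vee\rangle=-1$, the bracket
$\g_\delta\otimes\g_\beta\to\g_{\delta+\beta}$ is an isomorphism.
\end{enumerate}
\end{lemma}

\pf After a faithfully flat extension $G$ is split, and $\g_\beta$ is a long
root space of a maximal torus, with coroot $\beta^\vee$. In a Chevalley basis
both maps have monomial matrices. Their entries are $\pm1$, except that $\pm2$
may occur in (i) when $G$ is not simply laced. \ep

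\begin{defn}
{\rm
Let $\Psi_k=\{\epsilon_i+\epsilon_j: i\le k,\ i<j\}$. In case~H with $k\ge1$ we
add $\eta_2,\eta_3,\eta_4$ to this set. An element $w\in V(R)$ is
\emph{$k$-reduced} if $w_1,\dots,w_k\in R^\times$ and $w$ vanishes on
$\g_\alpha$ for all $\alpha\in\Psi_k$. An element of $V(\OO_v)$ is
\emph{$k$-reducible at $v$} if its $\El(\OO_v)$-orbit contains a $k$-reduced
element.
}
\end{defn}

Every element is $0$-reduced. The root groups of $\epsilon_i-\epsilon_j$ with
$i,j>k$ commute with the first $k$ copies of $\SL_2$, so they preserve the set
of $k$-reduced elements.

\begin{lemma}\label{lem:clear}
Let $w\in V(R)$ be $(k-1)$-reduced, with $w_k\in R^\times$. Then
$w\circ\exp(a)$ is $k$-reduced for a unique $a$ in the commutative algebra
$\bigoplus\g_{\beta_k-\alpha}(R)$, where $\alpha$ runs over
$\Psi_k\setminus\Psi_{k-1}$.
\end{lemma}

\pf The element $\exp(a)$ fixes $e_k$ and preserves the $(k-1)$-reduced
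elements. If $y$ lies in the sum of the $\g_\alpha$, then
$\exp(a)y=y+[a,y]$ with $[a,y]\in\g_{\beta_k}$. By Lemma~\ref{lem:pair}(i),
exactly one $a$ satisfies $w(y)+w([a,y])=0$ for all such $y$. \ep

\begin{lemma}\label{lem:pivot}
Let $v\notin S$ and let $w\in V(\OO_v)$ be $(k-1)$-reduced. Put
$\mathfrak b=\g_1$ if $k=1$, and
$\mathfrak b=\bigoplus_{k\le i\le j}\g_{\epsilon_i+\epsilon_j}$ if $k\ge2$. If
the restriction of $w$ to $\mathfrak b$ is non-zero modulo $v$, then $w$ is
$k$-reducible at $v$.
\end{lemma}

\pf Let $\Gamma$ be generated by the root groups of $\Phi_0$ if $k=1$, and by
those of the roots $\epsilon_i-\epsilon_j$ with $i,j\ge k$ otherwise. We show
that over the residue field the span $W$ of $\Gamma e_k$ is $\mathfrak b$. Then
some element of $\Gamma$ makes $w_k$ a unit, and Lemma~\ref{lem:clear} applies.

Suppose that $W$ contains a generator $e$ of a long root space $\g_\beta$. Let
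$\delta$ be a root of $\Gamma$ with $\langle\delta,\beta^\vee\rangle=-1$. For
$x\in\g_\delta$ we have
$$
\exp(x)e=e+[x,e]+Q(x).
$$
If $\delta$ is long, then $Q=0$. If $\delta$ is short, then $Q$ is a quadratic
map to the long root space $\g_{\beta+2\delta}$, and its polar form
$[x,[x',e]]$ is non-zero by Lemma~\ref{lem:pair}. Polarizing, we get
$\g_{\beta+2\delta}\subset W$. In both cases it follows that
$\g_{\beta+\delta}\subset W$. Starting from $\beta_k$, these steps reach every
root of $\mathfrak b$. \ep

\begin{lemma}[\sc Reduction Lemma I]\label{red1}
Let $\Sigma$ be a finite set of places outside $S$, and let $R$ be the ring of
elements of $F$ integral at $\Sigma$. Let $w\in V(R)$ with $\Delta(w)\ne0$ be
$k$-reducible at every place of $\Sigma$. Then there is $\gamma\in\El(R)$ such
that $\gamma w$ is $k$-reduced over $R$ and has no zero diagonal entry.
\end{lemma}

\pf Let $\mathfrak n\subset R$ be the product of the primes of $\Sigma$. By the
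Chinese remainder theorem, applied to the parameters of the root elements,
there is $\gamma_0\in\El(R)$ such that $\gamma_0w$ is $k$-reduced modulo
$\mathfrak n$. Let $\gamma_1$ be a product of root elements with parameters in
$\mathfrak n$, and apply Lemma~\ref{lem:clear} $k$ times to
$\gamma_1\gamma_0w$. Each step is the identity modulo $\mathfrak n$, so each
pivot is a unit at $\Sigma$.

The pivots and the diagonal entries of the result are rational functions of the
element to which the process is applied. They are defined and non-zero at every
diagonal element with $\Delta\ne0$, where the process does nothing. The
elements $\gamma_1$ are Zariski dense in the connected group $\El(\bar F)$. By
(\ref{eq:diag}) we can choose $\gamma_1$ so that none of these functions
vanishes. \ep

\subsection{The index of an element}\label{ss:index}

Fix $j$ with $1\le j\le r$, and put
$$
\X=\bigoplus_{\delta\in\Phi_0,\ \langle\delta,\beta_j^\vee\rangle=-1}\g_\delta,
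\qquad
\z=\bigoplus_{\alpha\in\Phi_1,\ \langle\alpha,\beta_j^\vee\rangle\le0}\g_\alpha .
$$
Then $\X$ is commutative and $\g_1=\z\oplus[\X,e_j]\oplus\g_{\beta_j}$. The
integer $m$ of Table~1 is the rank of $\X$.

Grade $\g$ by the cocharacter $\sum_{i\ne j}\beta_i^\vee$. The part of weight
$1$ is $\X\oplus[\X,e_j]$, and the part of weight at least $2$ is
$\z\oplus\g_2$. The $j$-th copy of $\SL_2$ preserves this grading and acts
trivially in weight $2$. Higher weights occur only in case~H, where
$\g_{\eta_j}\oplus\g_\theta$ has weight~$3$.

We say that $w\in V(F)$ \emph{has index} $\tau$ if $w|_\z=\tau$ and, in case~H,
$w$ vanishes on $\g_{\eta_j}$. For $x,x'\in\X$ put
$$
B(x,x')=\tau([x,[x',e_j]]),\qquad \ell_w(x)=w([x,e_j]).
$$
The form $B$ is symmetric. The element $w$ is determined by the triple
$(\tau,\ell_w,w_j)$, and
\begin{equation}\label{eq:shift}
w\circ\exp(x)=\Bigl(\tau,\ \ \ell_w+B(x,\cdot),\ \
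w_j+\ell_w(x)+\tfrac12B(x,x)\Bigr).
\end{equation}
In particular $\frac12B(x,x)$ is integral when $w$ and $x$ are.

\begin{lemma}\label{lem:perf}
Let $w\in V(\OO_S)$ be $k$-reduced and let $j>k$. If $k=0$, assume that $w$ has
an index; for $k\ge1$ this is automatic. Let $\x\subset\X$ be the sum of the
$\g_{\alpha-\beta_j}$ with $\alpha\in\Psi_k$ and
$\langle\alpha,\beta_j^\vee\rangle=1$.
\begin{enumerate}
\item[\rm(i)] The form $B$ is perfect on $\x$, and $\ell_w|_\x=0$. Every
$w'\in V(\OO_S)$ with the same index and with $\ell_{w'}|_\x=0$ is $k$-reduced.
\item[\rm(ii)] Let $k=r-1$. In case~J we have $\x=\X$. In case~H, for each
$v\notin S$, the orthogonal complement of $\x$ in $\X(\OO_v)$ is spanned by an
element $x_0$ with $B(x_0,x_0)\in2\OO_v^\times$.
\end{enumerate}
\end{lemma}

\pf (i) The roots $\alpha$ in question are $\epsilon_i+\epsilon_j$ with
$i\le k$ and, in case~H with $k\ge1$, the two roots $\eta_l$ with $l\ne1,j$.
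The form $B$ pairs the spaces belonging to $\alpha$ and $\alpha'$ through the
restriction of $w$ to the weight $\alpha+\alpha'-\beta_j$. This weight is
$\beta_i$ if $\alpha=\alpha'=\epsilon_i+\epsilon_j$, and it is $\beta_1$ if
$\alpha,\alpha'$ are the two roots $\eta_l$. In all other cases it lies in
$\Psi_k$ or is not a root. Hence $B$ is perfect by Lemma~\ref{lem:pair}. The
other assertions hold because $[\x,e_j]$ is the sum of those $\g_\alpha$,
$\alpha\in\Psi_k$, which do not lie in $\z$, and $e_1,\dots,e_k\in\z$.

(ii) Case~J is clear. In case~H we have $\X=\x\oplus\g_{\eta_1-\beta_4}$. The
same computation shows that the three lines $\g_{\eta_l-\beta_4}$, $l\le3$, are
orthogonal to the other root spaces of $\X$. Their Gram matrix has zeros on the
diagonal and units elsewhere, so its determinant is twice a unit. \ep

\section{Automorphic functions on $\SL_2$ and its double cover}\label{s:sl2}

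\subsection{Supports and restrictions}

We call a function $\varphi$ on $[G]$ \emph{admissible} if it is right
invariant under an open subgroup of the finite adelic group, is smooth, and is
bounded together with all its archimedean derivatives. Cusp forms are
admissible. The function is \emph{spherical at $v\notin S$} if it is right
invariant under $G(\OO_v)$. For $w\in V(F)$ put
$$
\varphi_w(g)=\int_{[N]}\varphi(ng)\,\overline{\psi(w(\log n))}\,dn,\qquad
\Supp\varphi=\{w:\ \varphi_w|_{G_\infty}\ne0\},
$$
where $w$ is extended by zero on $\g_2$. If $\varphi$ is spherical at $v$, then
$\Supp\varphi\subset V(\OO_v)$.

Let $v$ be a finite place and $\Omega\subset V(F_v)$ a compact open set. Choose
a test function on $N(F_v)$ whose push-forward to $\g_1(F_v)$ has Fourier
transform $1_\Omega$. Right convolution with it gives an admissible function
$\varphi^\Omega$ with
$$
\Supp\varphi^\Omega=\Supp\varphi\cap\Omega .
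$$
We call this operation \emph{restriction at $v$}. It does not affect
sphericality at the other places.

Now let $L=\SL_2$, and let $\tilde L(\A)$ be the metaplectic double cover of
$L(\A)$. Write $u(x)$ and $\bar u(x)$ for the canonical lifts of the upper and
lower unipotent matrices, and $a(t)$ for a lift of ${\rm diag}(t,t^{-1})$. We
consider functions $f$ on $L(F)\backslash\tilde L(\A)$ which either are genuine
or factor through $L(\A)$. Admissibility, the coefficients $f_n$ for $n\in F$,
the set $\Supp f\subset F$ and restriction are defined as above. We call $f$
\emph{spherical at $v$} if it is right invariant under $u(\OO_v)$ and
$\bar u(\OO_v)$. By strong approximation, $f$ is determined by its values on
$\tilde L_\infty$.

Throughout this section $S$ contains a finite place, and $f$ is admissible and
spherical outside $S$.

\subsection{Coefficients with local conditions}

The first lemma is a form of a classical argument from Atkin--Lehner theory.

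\begin{lemma}\label{lem:unit}
Let $\T$ be a finite set of places outside $S$. If $\Supp f$ contains a
non-zero element, it contains a non-zero element which is a unit at $\T$.
\end{lemma}

\pf After restriction at a place of $S$ we may assume that $0\notin\Supp f$.
Let $v\in\T$ have uniformizer $\varpi$, and suppose that
$\Supp f\subset\varpi\OO_v$. Then $f(gu(x))=f(g)$ for $x\in\varpi^{-1}\OO_v$
and $g\in\tilde L_\infty$, hence for all $g$. The group generated by
$u(\varpi^{-1}\OO_v)$ and $\bar u(\OO_v)$ contains a lift of
${\rm diag}(\varpi,\varpi^{-1})$, so it contains $u(F_v)$. Thus $f$ is
invariant under $u(F_v)$ and $\Supp f\subset\{0\}$, a contradiction.

So $\Supp f$ meets $\OO_v^\times$. We restrict to $\OO_v^\times$ and go on to
the next place of $\T$. \ep

\begin{lemma}\label{lem:nonsq}
Suppose that $f$ factors through $L(\A)$ and that $\Supp f$ contains a non-zero
element. Then it contains a non-zero element which is not an $S$-square.
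\end{lemma}

\pf Choose $v\notin S$, $v\nmid2$, at which all $S$-squares are local squares.
Let $\Omega_+$ and $\Omega_-$ be the squares and the non-squares in
$\OO_v^\times$. Restriction is an orthogonal projection, so
$$
\|f^{\Omega_\pm}\|^2=\int_{F_v}\widehat{1_{\Omega_\pm}}(x)\,
\langle u(x)f,f\rangle\,dx .
$$
For a unit $c$, the matrices $u(x)$ and $u(cx)$ lie in the same double coset of
$L(\OO_v)$. The substitution $x\mapsto cx$ with $c\in\Omega_-$ therefore shows
that the two norms are equal. By Lemma~\ref{lem:unit} they are not both zero.
Hence $\Supp f$ meets $\Omega_-$. \ep

\subsection{Squarefree and prime coefficients}

Let $K_\infty$ be the standard maximal compact subgroup of $L_\infty$, and let
$C$ be a compact neighborhood of $1$ in $(F\otimes\R)^\times$. For
$t\in\A^\times$ and a function $h$ on $[L]$ put
$$
\mu_t(h)=\int_{F\backslash\A}\int_C\int_{K_\infty}h\bigl(u(x)a(tc)k\bigr)\,dk\,dc\,dx ,
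$$
with Haar measures scaled to total mass one. We regard a real number $y>0$ as
an archimedean idele, so that $|y|=y^d$ with $d=[F:\Q]$.

\begin{lemma}\label{lem:horo}
Let $h\in L^1([L])$ be right invariant under a compact open subgroup $K'$ of the
finite adelic group. Then
\begin{enumerate}
\item[\rm(i)] $\mu_t(|h|)\ll_{K'}(1+|t|^2)\,\|h\|_1$ for all $t\in\A^\times$;
\item[\rm(ii)] $\mu_{ty}(h)\to\int_{[L]}h$ as $y\to0$, for fixed $t$.
\end{enumerate}
\end{lemma}

\pf (i) The set $u(\A)a(tC)K_\infty K'$, taken modulo $u(F)$, has volume
$\asymp|t|^{-2}$. So it suffices to show that its projection to $[L]$ has fibers
of size $\ll1+|t|^{-2}$.

By strong approximation we need only consider the fiber over a point of $gK'$
with $g\in L_\infty$. Up to a bounded factor, its size is at most the number of
points of $\mathbb P^1(F)$ whose height, twisted by $g$, is $\ll|t|^{-1}$. By
the finiteness of the class number and the unit theorem, each such point is
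represented by a vector of length $\ll|t|^{-1/d}$ in the lattice $\OO_F^2g$.
This lattice has rank $2d$ and fixed covolume. If there are two such points, it
contains $2d$ independent vectors of length $\ll|t|^{-1/d}$. The number of its
vectors in a ball of this radius is then bounded by a constant times the
volume, which is $\ll|t|^{-2}$.

(ii) For continuous $h$ of compact support this is the equidistribution of
expanding horospheres, a standard consequence of mixing (cf.\ \cite{EM}). The
general case follows by (i). \ep

The next proof follows the sieve of \cite{Sa}, with Lemma~\ref{lem:horo} in
place of the mean square estimates for holomorphic forms.

\begin{prop}\label{prop:sqf}
Suppose that $\Supp f$ is not empty and contains neither $0$ nor an
$S$-square. Then it contains an element which is squarefree outside $S$ and is
a unit at any prescribed finite set $\T$ of places outside $S$.
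\end{prop}

\pf By Lemma~\ref{lem:unit} we may add finitely many places to $S$ and restrict
$f$ to the units at these places. The hypothesis is preserved. So we may assume
that $S$ contains $\T$ and the places above $2$, and that
\begin{equation}\label{eq:small}
33\sum_{v\notin S}q_v^{-14/9}<1,
\end{equation}
where $q_v$ is the size of the residue field. For $\mathcal N\subset F$ put
$$
\M_t(f;\mathcal N)=\sum_{n\in\mathcal N}\int_C\int_{K_\infty}|f_n(a(tc)k)|^2\,dk\,dc,
\qquad \M_t(f)=\M_t(f;F)=\mu_t(|f|^2).
$$
By Lemma~\ref{lem:horo}, $\M_y(f)\to\|f\|^2>0$ as $y\to0$.

\medskip
{\bf Step 1.} \emph{The function $f$ is orthogonal to the constants and to the
elementary theta series.}

Let $f'$ be the projection of $f$ to the closed span of the elementary theta
series if $f$ is genuine, and to the constants otherwise. It is spherical
outside $S$. The theta series of the quadratic form $bx^2$ have Fourier
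coefficients only at the values of this form. Their Weil representation has
spherical vectors at $v\notin S$ only if $\ord_vb$ is even. Hence $f'_n=0$
unless $n$ is zero or an $S$-square. By Parseval's identity
$\mu_y(f\overline{f'})=0$ for all $y$. Lemma~\ref{lem:horo}(ii) gives
$\langle f,f'\rangle=0$, so $f'=0$.

\medskip
{\bf Step 2.} \emph{A bound for the Hecke operators.}

Let $v\notin S$, $q=q_v$, and let $H_v$ be the Hecke operator of the double
coset of $a(\varpi)$. We use the known description of the rest of the spectrum.
The continuous spectrum is tempered. A cuspidal representation of $L(\A)$
occurs in the restriction of a cuspidal representation of $\GL_2$ \cite{LL}. A
genuine discrete representation orthogonal to the elementary theta series lies
in the packet of a cuspidal representation of ${\rm PGL}_2$ \cite{Wa,GI}.

The Satake parameters $\alpha,\alpha'$ of a unitary cuspidal representation of
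$\GL_2$ have absolute values between $q^{-1/9}$ and $q^{1/9}$ \cite{KS}. The
eigenvalue of $H_v$ is $q(\alpha/\alpha'+\alpha'/\alpha)+q-1$ on $L(\A)$, and
has absolute value $q|\alpha+\alpha'|$ in the genuine case. By Step~1,
\begin{equation}\label{eq:hecke}
\|H_vf\|\le3q^{11/9}\|f\|.
\end{equation}

\medskip
{\bf Step 3.} \emph{The set $\mathcal N_v=\{n:\ord_vn\ge2\}$.}

The single cosets of $H_v$ are represented by the $q^2$ elements
$u(b)a(\varpi)$ with $b\bmod\varpi^2$, the $q-1$ elements $u(b/\varpi)$ with $b$
a unit modulo $\varpi$, and $a(\varpi^{-1})$. Let $n\in\mathcal N_v$ and
$g\in\tilde L_\infty$, and evaluate $(H_vf)_n$ at $ga(\varpi^{-1})$. The first
$q^2$ terms are equal, since $\psi_v(nb\varpi^{-2})=1$. Therefore
$$
q^2|f_n(g)|\le|(H_vf)_n(ga(\varpi^{-1}))|+q\,|f_n(ga(\varpi^{-1}))|
+|f_n(ga(\varpi^{-2}))|,
$$
and so
$$
\M_y(f;\mathcal N_v)\le3q^{-4}\Bigl(\M_{y\varpi^{-1}}(H_vf)
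+q^2\M_{y\varpi^{-1}}(f)+\M_{y\varpi^{-2}}(f)\Bigr).
$$
All the functions $H_vf$ have the same level as $f$. Lemma~\ref{lem:horo} and
(\ref{eq:hecke}) give
\begin{align}
\limsup_{y\to0}\M_y(f;\mathcal N_v)&\le33\,q^{-14/9}\|f\|^2,\label{eq:lim}\\
\M_y(f;\mathcal N_v)&\ll_f q^{-14/9}+|y|^2q^{4/9},\label{eq:unif}
\end{align}
the second bound being uniform in $v$ and $y$.

\medskip
{\bf Step 4.} \emph{Summation over $v$.}

The first derivatives of $f$ are bounded, and $u(x)a(y)=a(y)u(x/y^2)$. By
Parseval's identity,
$\sum_n|y^2\sigma(n)|^2\,\M_y(f;\{n\})\ll1$ for every embedding
$\sigma:F\to\mathbb C$. So the $n$ with $|\sigma(n)|>y^{-5/2}$ for some $\sigma$
contribute $O(y)$ to $\M_y(f)$.

The remaining $n\in\Supp f$ are non-zero elements of a fixed fractional ideal,
of norm at most $|y|^{-5/2}$. Such an $n$ lies in $\mathcal N_v$ only if
$q_v\ll|y|^{-5/4}$. Over these places the second term of (\ref{eq:unif}) sums to
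$O(|y|^{2-65/36})$, which tends to zero. The first term is summable over all
$v$. Using (\ref{eq:lim}) for finitely many places and (\ref{eq:unif}) for the
others, we obtain
$$
\limsup_{y\to0}\M_y\Bigl(f;\bigcup_{v\notin S}\mathcal N_v\Bigr)
\le33\sum_{v\notin S}q_v^{-14/9}\,\|f\|^2 .
$$
By (\ref{eq:small}) this is less than $\lim\M_y(f)$. Hence some $n\in\Supp f$
lies in no $\mathcal N_v$. \ep

For cuspidal functions of integral weight, the Rankin--Selberg method gives
more (cf.\ \cite{BD}).

\begin{prop}\label{prop:prime}
Let $F=\Q$, and let $f\ne0$ be cuspidal and factor through $L(\A)$. Then there
is an $S$-unit $s$ such that $sp\in\Supp f$ for infinitely many primes $p$.
\end{prop}

\pf We regard $f$ as a function on $\Gamma(Q)\backslash\SL_2(\R)$, where the
prime factors of $Q$ are the finite places of $S$. It generates a closed
subspace which is a discrete sum of irreducible representations of
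$\SL_2(\R)$. Every smooth vector of this subspace has support contained in
$\Supp f$. So we may assume that $f$ has a fixed weight and a fixed Casimir
eigenvalue.

Write an element of $\Supp f$ as $s\nu_0$, where $s$ is an $S$-unit and $\nu_0$
is a positive integer prime to $Q$. After the substitution $z\mapsto Qz$, the
form $f$ is a linear combination of shifts of newforms of level dividing $Q^2$.
Hence, for $\nu>0$ prime to $Q$, we have $s\nu\in\Supp f$ if and only if
$\sum_ic_i\lambda_i(\nu)\ne0$. Here the $\lambda_i$ are the normalized Hecke
eigenvalues of finitely many distinct newforms, and the constants $c_i$ are not
all zero. By Rankin--Selberg theory, as $\sigma\to1^+$,
$$
\sum_p\Bigl|\sum_ic_i\lambda_i(p)\Bigr|^2p^{-\sigma}
=\Bigl(\sum_i|c_i|^2\Bigr)\log\frac1{\sigma-1}+O(1).
$$
So infinitely many terms are non-zero. \ep

\section{Fourier--Jacobi coefficients and the main theorem}\label{s:fj}

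\subsection{Passing from $G$ to $\SL_2$}

We use the notation of Subsection~\ref{ss:index} and identify $L$ with the
$j$-th copy of $\SL_2$. Let $\varphi$ be admissible and spherical outside $S$.
The construction below is the usual adelic Fourier--Jacobi coefficient; see
\cite{Ik}, and \cite[Section~5]{P3} for case~H. We need it for subspaces of
$\X$.

\begin{prop}\label{prop:fj}
Let $w\in\Supp\varphi$ have index $\tau$. Let $\x\subset\X$ be a sum of root
spaces such that $\ell_w|_\x=0$ and $B$ is perfect on $\x$ over $\OO_S$. Then
there is an admissible function $f$ on $\tilde L(\A)$, spherical outside $S$,
such that
$$
w_j\in\Supp f\subset\{w'_j:\ w'\in\Supp\varphi\mbox{ has index }\tau,\
\ell_{w'}|_\x=0\}.
$$
It is genuine exactly when the rank of $\x$ is odd. If $\x=\X$ and
$\varphi_{(\tau,0,0)}$ vanishes on $G(\A)$, then $f$ is cuspidal.
\end{prop}

\pf Let $U_0\subset U'\subset U$ be the unipotent groups with Lie algebras
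$$
\z\oplus\g_2,\qquad [\x,e_j]\oplus\z\oplus\g_2,\qquad
\x\oplus[\x,e_j]\oplus\z\oplus\g_2 .
$$
The form $\tau$ defines a homomorphism $U_0\to\mathbb G_a$. By the grading of
Subsection~\ref{ss:index}, it is invariant under $LU$. The quotient of $U$ by
its kernel is the Heisenberg group of $\x\otimes F^2$, where $\x$ carries the
form $B$ and $L$ acts on $F^2$.

Let $\omega$ be the Weil representation of $\tilde L(\A)U(\A)$ on the Schwartz
space of $\x(\A)$, with central character $\psi\circ\tau$ \cite{We}. It is
genuine exactly when the rank of $\x$ is odd. For a Schwartz function $\phi$
and $g_0\in G_\infty$ put
$$
\Theta(nh)=\sum_{\xi\in\x(F)}\omega(nh)\phi(\xi),\qquad
f(h)=\int_{[U]}\varphi(nhg_0)\,\overline{\Theta(nh)}\,dn .
$$
The norm of $\Theta(\cdot\,h)$ in $L^2([U])$ is $\|\phi\|_2$, so
$|f|\le\|\varphi\|_\infty\|\phi\|_2$. The derivatives of $f$ are sums of
integrals of the same kind. Hence $f$ is admissible.

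Take $\phi=\phi_\infty\otimes\bigotimes_v1_{\Lambda_v}$, where
$\Lambda_v\subset\x(F_v)$ is a lattice whose exponential fixes $\varphi$, and
$\Lambda_v=\x(\OO_v)$ for $v\notin S$. Let $v\notin S$. The element $u(b)$ acts
by multiplication by $\psi_v(\pm\frac12bB(x,x))$, so $u(\OO_v)$ fixes
$1_{\Lambda_v}$. The Weyl element acts by a multiple of the Fourier transform
with respect to $B$. It preserves the line through $1_{\Lambda_v}$, because $B$
is perfect. So $\bar u(\OO_v)$ also fixes $1_{\Lambda_v}$, and $f$ is spherical
at $v$. This argument includes $v\mid2$.

For $b\in F$ let $\varphi^{(b)}$ be the sum of the $\varphi_{w'}$ over all $w'$
of index $\tau$ with $\ell_{w'}|_\x=0$ and $w'_j=b$. It is a Fourier
coefficient of $\varphi$ along $U'\exp\g_{\beta_j}\subset N$. Unfolding the sum
over $\xi$ gives
$$
f_b(h)=\int_{\x(\A)}\varphi^{(b)}(\exp(x)hg_0)\,\overline{\omega(h)\phi(x)}\,dx .
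$$
This proves the last assertion. For $h\in\tilde L_\infty$ the integral is a
constant multiple of the corresponding integral over $\x(F\otimes\R)$, which
proves the inclusion for $\Supp f$.

Finally, $\varphi^{(w_j)}$ does not vanish on $G_\infty$, since $\varphi_w$ is
one of its Fourier components along $N_\infty$. Choose $g_0$ with
$\varphi^{(w_j)}(g_0)\ne0$, and choose $\phi_\infty\ge0$ concentrated near $0$.
Then $f_{w_j}(1)\ne0$. \ep

\subsection{The places above $2$}

The following lemma is an analogue of the non-vanishing of primitive theta
components of a Jacobi form \cite{BD}.

\begin{lemma}\label{lem:two}
Let $v\mid2$, $v\notin S$. Let $\tau$ be the index of an element of
$\Supp\varphi$, and let $x_0\in\X(\OO_v)$ satisfy
$B(x_0,x_0)\in2\OO_v^\times$. Then some $w'\in\Supp\varphi$ of index $\tau$
satisfies $\ell_{w'}(x_0)\in\OO_v^\times$.
\end{lemma}

\pf Let $U_0\subset U$ be as in the previous proof, with $\x=\X$. Let
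$\varphi^\tau$ be the sum of the $\varphi_{w'}$ of index $\tau$. It is the
Fourier coefficient of $\varphi$ along $U_0$ with respect to $\psi\circ\tau$.
It is left invariant under $(LU)(F)$, and $\varphi^\tau(g_0)\ne0$ for some
$g_0\in G_\infty$.

Suppose that $\ell_{w'}(x_0)\in2\OO_v$ for all $w'\in\Supp\varphi$ of index
$\tau$. Then $\varphi^\tau(gn)=\varphi^\tau(g)$ for $g\in G_\infty$ and
$n\in\exp(\frac12\OO_v[x_0,e_j])$. By strong approximation for $LU$, the
function $h\mapsto\varphi^\tau(hg_0)$ on $(LU)(\A)$ is right invariant under
these $n$. It is also invariant under the Weyl element of $L(\OO_v)$, and hence
under $\exp(\frac12\OO_vx_0)$.

The commutators of these two groups lie in $U_0(F_v)$. They multiply the
function by $\psi_v(\frac14tB(x_0,x_0))$, $t\in\OO_v$. These factors are not all
equal to $1$, so the function vanishes, a contradiction. \ep

\begin{lemma}\label{lem:sp}
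Let $G=\Sp_{2r}$, let $v\mid2$, $v\notin S$, and suppose that $\Supp\varphi$ is
not empty and is contained in $\{\Delta\ne0\}$. Then $\Delta(w)\in\OO_v^\times$
for some $w\in\Supp\varphi$.
\end{lemma}

\pf Here $M=\GL_r$, and $V$ is the module of quadratic forms in $r$ variables.
Up to a unit, $\Delta$ is the determinant of the polar form if $r$ is even, and
half of it if $r$ is odd. We may enlarge $S$ by places other than $v$. Right
translation of $\varphi$ by the finite part of $\gamma\in M(F)$ replaces
$\Supp\varphi$ by $\gamma\Supp\varphi$. So we may also make any rational change
of variables which lies in $\GL_r(\OO_v)$.

Choose $w\in\Supp\varphi$ whose polar form has the largest possible rank $2k$
modulo $v$. If $2k=r$ we are done. Otherwise we may assume that
$w=w^{(1)}\perp w^{(2)}$, where $w^{(1)}$ involves the first $2k$ variables and
is unimodular at $v$, and that $w_{2k+1}\ne0$.

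Apply Proposition~\ref{prop:fj} with $j=2k+1$ and
$\x=\bigoplus_{i\le2k}\g_{\epsilon_i-\epsilon_j}$, on which $B$ is the polar
form of $w^{(1)}$. By Lemma~\ref{lem:unit} we obtain $w'\in\Supp\varphi$ whose
restriction to the first $2k+1$ variables is $w^{(1)}\perp cx^2$ with
$c\in\OO_v^\times$. If $r=2k+1$, then $\Delta(w')$ is a unit.

If $r\ge2k+2$, apply Lemma~\ref{lem:two} to the index of $w'$ for $j=2k+2$,
with $x_0$ a generator of $\g_{\epsilon_{2k+1}-\epsilon_{2k+2}}$. We obtain an
element of $\Supp\varphi$ with the same restriction to the first $2k+1$
variables, in which the coefficient of $x_{2k+1}x_{2k+2}$ is a unit. Its polar
form has rank at least $2k+2$ modulo $v$, contrary to the choice of $k$. \ep

\subsection{Further reduction and the proof of the main theorem}

\begin{defn}
{\rm
A \emph{pair} $(\varphi,S)$ consists of a set $S$ as in
Subsection~\ref{ss:data}, containing a finite place, and an admissible function
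$\varphi$, spherical outside $S$, whose support is non-empty and contained in
$\{\Delta\ne0\}$. A pair $(\varphi',S')$ is \emph{derived} from it if it is
obtained by finitely many operations of the following two kinds:
\begin{itemize}
\item restrict at a place $v\notin S$ to a set on which $\Delta$ is a unit, and
add $v$ to $S$;
\item translate on the right by the finite part of an element
$\gamma\in\El(F)\cap G(\OO_S)$.
\end{itemize}
}
\end{defn}

The second operation replaces the support by its image under $\gamma$. So for a
derived pair
\begin{equation}\label{eq:der}
\Delta(\Supp\varphi')\subset\Delta(\Supp\varphi),\quad
\mbox{and }\Delta(\Supp\varphi')\mbox{ consists of units at }S'\setminus S .
\end{equation}

\begin{lemma}[\sc Reduction Lemma II]\label{red2}
Every pair has a derived pair $(\varphi',S')$ such that
$\kappa\in\OO_{S'}^\times$ and $\Supp\varphi'$ contains a diagonal element $w$
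with $w_1,\dots,w_{r-1}\in\OO_{S'}^\times$. For this element and $j=r$, the
form $B$ is perfect on $\X$ over $\OO_{S'}$.
\end{lemma}

\pf We repeatedly replace the pair by a derived one, and keep the notation
$(\varphi,S)$. By Lemma~\ref{lem:sp} we may assume that $2\in\OO_S^\times$
unless $G$ is simply laced. So the lemmas of Section~\ref{s:alg} apply.

\medskip
{\bf Step 1.} \emph{Let $w\in\Supp\varphi$ and $c\in F^\times$. Let $\Sigma$ be
the set of $v\notin S$ at which $\Delta(w)$ is not a unit, and suppose that
$cw$ is $k$-reducible at every place of $\Sigma$. Then, after passing to a
derived pair, we may assume that $cw$ is $k$-reduced over $\OO_S$ and has no
zero diagonal entry.}

Take $\gamma$ from Lemma~\ref{red1}, applied to $cw$. There are finitely many
$v\notin S$ at which $\gamma$ is not integral or $c\gamma w$ is not $k$-reduced
over $\OO_v$. None of them lies in $\Sigma$, so $\Delta(w)$ is a unit at each.
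Restrict to a small neighborhood of $w$ at these places, add them to $S$, and
translate by $\gamma$.

\medskip
{\bf Step 2.} \emph{For $0\le k\le r-1$, after passing to a derived pair, some
element of $\Supp\varphi$ is $k$-reducible at every $v\notin S$.}

This is trivial for $k=0$. Let $k\ge1$, and let $w\in\Supp\varphi$ be
$(k-1)$-reducible at every $v\notin S$. If $k\ge2$, apply Step~1 with $c=1$ and
$k-1$ in place of $k$. If $k=1$, choose $c$ so that $cw$ is integral and
non-zero modulo each place of $\Sigma$. Then $cw$ is $1$-reducible at these
places by Lemma~\ref{lem:pivot}, and Step~1 applies to it.

In both cases $w$ is now $(k-1)$-reduced over $\OO_S$, it has an index for
$j=k+1$, and $w_kw_{k+1}\ne0$. Let $\x$ be given by Lemma~\ref{lem:perf}, with
$k-1$ in place of $k$, and let $f$ be given by Proposition~\ref{prop:fj}. Its
support contains $w_{k+1}\ne0$. By Lemma~\ref{lem:unit}, it contains an element
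$n$ which is a unit at every $v\notin S$ dividing $w_k$.

So there is $w'\in\Supp\varphi$ with the same index as $w$, with
$\ell_{w'}|_\x=0$ and with $w'_{k+1}=n$. By Lemma~\ref{lem:perf} it is
$(k-1)$-reduced. Also $w'_k=w_k$, because $e_k\in\z$. At every $v\notin S$ one
of $w'_k$, $w'_{k+1}$ is a unit, so $w'$ is $k$-reducible at $v$ by
Lemma~\ref{lem:pivot}.

\medskip
{\bf Step 3.} \emph{The last row.}

By Steps~1 and~2 we may assume that $w\in\Supp\varphi$ is $(r-1)$-reduced over
$\OO_S$. In case~J it is diagonal, and Lemma~\ref{lem:perf} completes the
proof.

In case~H let $\tau$ be the index of $w$ for $j=4$. By Lemma~\ref{lem:perf},
$B$ is non-degenerate on $\X(F)$. If $w'$ has index $\tau$, write
$\ell_{w'}=B(x,\cdot)$ with $x\in\X(F)$. By (\ref{eq:shift}) the element
$w'\circ\exp(-x)$ is diagonal, so (\ref{eq:norm}) gives
$$
\Delta(w')=w_1w_2w_3\bigl(4w'_4-2B(x,x)\bigr).
$$
Let $v\mid2$, $v\notin S$, let $x_0$ be as in Lemma~\ref{lem:perf}(ii), and let
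$w'$ be integral at $v$. Then $x$ differs from
$\ell_{w'}(x_0)B(x_0,x_0)^{-1}x_0$ by an element of $\x(\OO_v)$. Hence
$$
\Delta(w')\equiv-w_1w_2w_3\,\frac{2\,\ell_{w'}(x_0)^2}{B(x_0,x_0)}\pmod{4\OO_v}.
$$
By Lemma~\ref{lem:two}, some $w'\in\Supp\varphi$ of index $\tau$ has
$\Delta(w')\in\OO_v^\times$. Restrict to a small neighborhood of it, add $v$ to
$S$, and repeat for the other places above $2$.

Now $2\in\OO_S^\times$, the form $B$ is perfect on $\X$, and $\Supp\varphi$
still contains an element $w'$ of index $\tau$. The corresponding $x$ lies in
$\X(\OO_S)$, and translation by $\exp(x)$ makes $w'$ diagonal. \ep

\begin{theorem}\label{thm:main}
Let $\varphi$ be a cusp form on $G(\A)$, spherical outside $S$. Let
$w_0\in\Supp\varphi$ with $\Delta(w_0)\ne0$, and let $\Omega$ be a
neighborhood of $w_0$ in $\prod_{v\in S,\,v\nmid\infty}V(F_v)$. Let
$\mathcal D$ be the set of non-zero values of $\Delta$ on
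$\Supp\varphi\cap\Omega$, and let $\T$ be a finite set of places outside $S$.
\begin{enumerate}
\item[\rm(i)] Some element of $\mathcal D$ is a unit at all places of $\T$.
\item[\rm(ii)] Suppose that $m$ is even, or that $\Delta(w_0)$ has odd order at
some place outside $S$. Then the elements of $\mathcal D$ which are squarefree
outside $S$ and units at $\T$ represent infinitely many square classes.
\item[\rm(iii)] Suppose that $F=\Q$, that $m$ is even, and that $\varphi_w$
vanishes on $G(\A)$ whenever $\Delta(w)=0$. Then there is an $S$-unit $s$ such
that $sp\in\mathcal D$ for infinitely many primes $p$.
\end{enumerate}
\end{theorem}

\pf We may take $\Omega$ open. Let $S_1$ be the union of $S$ and a non-empty
finite set of finite places outside $S$ at which $\Delta(w_0)$ is a unit.
Restrict $\varphi$ to small neighborhoods of $w_0$ at the finite places of
$S_1$. We get a pair $(\varphi_1,S_1)$ with support in
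$\Supp\varphi\cap\Omega$. We can arrange that, on this support,
$\Delta/\Delta(w_0)$ is the square of a unit at every place of
$S_1\setminus S$.

Take a derived pair $(\varphi',S')$ and a diagonal element $w$ as in
Lemma~\ref{red2}. Apply Proposition~\ref{prop:fj} with $j=r$ and $\x=\X$. The
resulting function $f$ is spherical outside $S'$, has non-empty support, and is
genuine exactly when $m$ is odd. Every $n\in\Supp f$ is the last entry of a
diagonal element of $\Supp\varphi'$ whose other entries are
$w_1,\dots,w_{r-1}$. Put $c=\kappa w_1\cdots w_{r-1}\in\OO_{S'}^\times$. By
(\ref{eq:norm}) and (\ref{eq:der}),
\begin{equation}\label{eq:final}
c\,\Supp f\subset\mathcal D,\quad\mbox{and }c\,\Supp f
\mbox{ consists of units at }S'\setminus S .
\end{equation}

(i) This follows from (\ref{eq:final}) and Lemma~\ref{lem:unit}, applied to
$\T\setminus S'$.

(ii) If $m$ is even, Lemma~\ref{lem:nonsq} and (\ref{eq:final}) show that
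$\mathcal D$ contains an element which is not an $S$-square. Replacing $w_0$ if
necessary, we may therefore assume in all cases that $\Delta(w_0)$ is not an
$S$-square.

For each square class $t$ of $S$-squares, $t\Delta(w_0)$ is not a square in $F$.
So there is a place $v_t\notin S$ at which $\Delta(w_0)$ is a unit and
$t\Delta(w_0)$ is not a local square. Carry out the construction above with all
the $v_t$ in $S_1$. Then no value of $\Delta$ on $\Supp\varphi_1$ is an
$S$-square. By (\ref{eq:der}) and (\ref{eq:final}), $\Supp f$ contains neither
$0$ nor an $S'$-square.

Proposition~\ref{prop:sqf} now gives an element of $\mathcal D$ which is
squarefree outside $S$, is a unit at $\T$, and has order one at some place
outside $S$. Adding this place to $\T$ and repeating, we obtain infinitely many
square classes.

(iii) The hypothesis on $\varphi$ is preserved by right translations and
convolutions, so it holds for $\varphi'$. The element $(\tau,0,0)$ has
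discriminant zero. Hence $f$ is cuspidal. By Proposition~\ref{prop:prime} there
is an $S'$-unit $s'$ with $s'p\in\Supp f$ for infinitely many $p$. By
(\ref{eq:final}), $s=cs'$ is an $S$-unit with the required property. \ep

\subsection{Forms of level one}

Let $F=\Q$ and $S=\{\infty\}$. Let $J$ be the lattice of Hermitian $3\times3$
matrices over Coxeter's integral octonions, with determinant $\det$, trace form
$(\cdot,\cdot)$ and adjoint $\#$. The group of type $E_7$ acting on the
exceptional tube domain and the quaternionic group of type $E_8$ have
semisimple models over $\Z$ \cite{Ba,Gr}. These satisfy the assumptions of
Subsection~\ref{ss:data}.

For $E_7$ we have $V(\Z)=J$ and $\Delta=\pm\det$. For $E_8$ we have
$V(\Z)=\Z\oplus J\oplus J\oplus\Z$, and $\Delta$ is, up to sign, the
discriminant
$$
D(a,b,c,d)=\bigl(ad-(b,c)\bigr)^2+4a\det c+4d\det b-4(b^\#,c^\#).
$$
For $\Sp_{2r}$ the lattice $V(\Z)$ consists of the half-integral symmetric
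matrices $T$. Their discriminant is $D(T)=(-1)^{r/2}\det2T$ for even $r$ and
$D(T)=\frac12\det2T$ for odd $r$, and again $\Delta=\pm D$.

\begin{theorem}\label{thm:one}
\
\begin{enumerate}
\item[\rm(i)] A non-zero holomorphic cusp form of level one on the exceptional
tube domain has, for infinitely many primes $p$, a non-zero Fourier coefficient
of determinant $p$.
\item[\rm(ii)] A non-zero quaternionic cusp form of level one on $E_8$ has, for
infinitely many odd fundamental discriminants $D$, a non-zero Fourier
coefficient of discriminant $D$.
\item[\rm(iii)] A non-zero cusp form on $\Sp_{2r}(\Z)\backslash\Sp_{2r}(\R)$,
$r\ge2$, holomorphic or not, has non-zero Fourier coefficients of infinitely
many odd squarefree discriminants, unless $r$ is even and the discriminants of
all its non-zero coefficients are squares.
\end{enumerate}
\end{theorem}

\pf Let $\varphi$ be the adelic lift of the form, or a non-zero coordinate of
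it if the form is vector-valued. In each case
$G(\A)=P(\Q)G_\infty G(\widehat\Z)$, by the Iwasawa decomposition and strong
approximation. So if $\varphi_w$ is non-zero on $G(\A)$, an
$M(\Q)$-translate of $w$ lies in $\Supp\varphi$.

(i) Only positive definite $w$ have $\varphi_w\ne0$, and $m=16$. The assertion
is Theorem~\ref{thm:main}(iii).

(ii) A quaternionic cusp form is determined by its coefficients $\varphi_w$,
and these vanish unless $D(w)<0$; see \cite{P2} and \cite[Section~3.2]{P3}. So
$D(w_0)$ is not a square for some $w_0\in\Supp\varphi$. Choose an odd prime $l$
modulo which $D(w_0)$ is a non-residue.

Theorem~\ref{thm:main}(i), with $S=\{\infty,l\}$ and $\T=\{2\}$, gives
$w'\in\Supp\varphi$ such that $D(w')$ is odd and is not a square. Since
$D\equiv0,1\pmod4$ on $V(\Z)$, we have $D(w')\equiv1\pmod4$. Thus $-D(w')$ is
not a square either, and $D(w')$ has odd order at some prime. Now apply
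Theorem~\ref{thm:main}(ii) to $w'$, with $S=\{\infty\}$ and $\T=\{2\}$. The
resulting discriminants are squarefree and $\equiv1\pmod4$, hence fundamental.

(iii) By \cite{Li}, a non-zero cusp form on $\Sp_{2r}$ has a non-zero
coefficient with $\det T\ne0$. If $r$ is odd, then $m=r-1$ is even, and
Theorem~\ref{thm:main}(ii) applies with $\T=\{2\}$. If $r$ is even, then
$D\equiv0,1\pmod4$ on $V(\Z)$. The argument of (ii) applies as soon as one
discriminant in the support is not a square. \ep

\begin{rem}\label{rem:theta}
{\rm
The exception in (iii) does occur. The theta series of degree $24$ of the Leech
lattice, with the determinant as harmonic coefficient, is a cusp form of weight
$13$. It is non-zero because all automorphisms of the lattice have determinant
one. Its non-zero coefficients are indexed by Gram matrices of sublattices of
finite index, whose determinants are squares. So the hypothesis of
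Theorem~\ref{thm:main}(ii) cannot be omitted when $m$ is odd.
}
\end{rem}

\begin{rem}
{\rm
For $F_4$ we have $m=6$. So Theorem~\ref{thm:main}(iii) applies to every
non-zero quaternionic cusp form of level one on $F_4$, with $S=\{2,\infty\}$.
It gives non-zero coefficients of discriminant $\pm2^kp$, with $k$ fixed, for
infinitely many primes $p$.
}
\end{rem}

\end{document}
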